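\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Explicit Non-monotone DR-Submodular Maximization:\\ Beyond $1/2$ on the Cube, and Exact Thresholds over General Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two approximation ratios for non-monotone DR-submodular maximization are regarded as final. They are $1/2$ over the unit cube, and $\frac14(1-m)$ over a general convex set whose smallest $\ell_\infty$-norm is $m$. Both lower bounds use artificial functions that conceal their optimum, whereas the objectives in applications are given by simple formulas. We show that for such objectives the first barrier is false and the second is real.

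Over the cube, we give a polynomial time $(1/2+\Omega(\Lambda^{-5}))$-approximation, where $\Lambda$ is a dimension-free bound on the second and third derivatives. A polynomial dependence on $\Lambda$ is necessary. This yields a $(1/2+c)$-approximation, for an absolute constant $c>0$, for log-determinant maximization (MAP inference in determinantal point processes), for coverage or facility location minus costs, and for directed hypergraph cuts of any rank. It also beats $1/2$ for every submodular constraint satisfaction problem of bounded arity. The key is a stability theorem that holds for all DR-submodular functions: whenever a variant of double greedy is nearly tight, the objective grows quadratically in some direction from its output.

Over general convex sets, we prove that beating $\frac14(1-m)$ is NP-hard already for quadratic objectives. More generally, if the set contains a point of $[a,1-b]^n$, then the approximation threshold for quadratic objectives is exactly $\frac14(\sqrt a+\sqrt b)^2$.
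\end{abstract}

\section{Introduction}

DR-submodular maximization is one of the few forms of non-convex optimization that admit global guarantees. For non-negative, non-monotone objectives, the guarantee depends on the feasible set.

Over the cube $[0,1]^n$, the double greedy algorithm and its continuous versions achieve $1/2$~\cite{BFNS,BBK,NRW}, and Feige, Mirrokni and Vondr\'ak~\cite{FMV} showed that this is optimal. Over a general convex set $\cK$, Du~\cite{Du22} achieved $\frac14(1-m)$, where $m=\min_{x\in\cK}\|x\|_\infty$. Mualem and Feldman~\cite{MF} obtained the same ratio online and proved that it is optimal.

Both optimality proofs are symmetry gap arguments~\cite{Von}. They construct a function whose oracle reveals nothing until a query correlates with a secret set. The objectives that motivate the field are not of this kind. The experiments of~\cite{MF}, for instance, use quadratic programs and facility location minus a linear cost, and another standard objective is the softmax extension of a determinantal point process (DPP)~\cite{GKT}. Dobzinski and Vondr\'ak~\cite{DV} converted symmetry gaps into computational hardness, but they did so by encoding the secretive function succinctly, so their result does not apply to these objectives. This leaves two questions.
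\begin{itemize}
\item Is $1/2$ the right ratio over the cube for the objectives that are actually used?
\item Is $\frac14(1-m)$ the right ratio over general convex sets for these objectives?
\end{itemize}
We answer the first question negatively. We answer the second positively, by showing that the barrier already holds for quadratics.

\paragraph{The cube.}
Call an objective $\Lambda$-regular if, away from the boundary, its second and third derivatives in directions of $\ell_\infty$-norm one are at most $\Lambda$ times its maximum. We give a $(1/2+\Omega(\Lambda^{-5}))$-approximation for all such objectives (Theorem~\ref{thm:main}). We also show that $1/2+O(1/\Lambda)$ cannot be beaten with oracle access (Theorem~\ref{thm:oracle}). The oracle threshold is therefore $1/2+\Lambda^{-\Theta(1)}$.

The parameter $\Lambda$ is an absolute constant for DPP softmax extensions, whatever the dimension and condition number of the kernel. The same holds for coverage, facility location and directed hypergraph cut functions with arbitrary linear terms. For polynomials of degree $k$, $\Lambda$ is polynomial in $k$. To our knowledge, no ratio above $1/2$ was known for log-determinant maximization, or for general sums of submodular terms of bounded arity above two.

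The algorithm rests on a stability theorem that needs no regularity (Theorem~\ref{thm:stability}). Suppose that a clipped version of double greedy outputs a point $y$ of value close to $\OPT/2$. Then, for every $\kappa$ that is not too small, some point within $\ell_\infty$-distance $\kappa$ of $y$ is better by about $\kappa^2\OPT/2$. The hard instances of~\cite{FMV} hide the direction of this improvement. A regular function must reveal it through its gradient or its Hessian, and in the latter case a semidefinite program finds an improving direction.

\paragraph{General convex sets.}
Convex constraints remove this advantage. For explicit quadratic objectives, we show that beating $\frac14(1-m)$ is NP-hard. Thus the algorithms of~\cite{Du22,MF} have the best possible worst-case ratio even on quadratic programs.

In fact, we determine the threshold for quadratic objectives in terms of the distance of a feasible point from both sides of the cube. It equals $\frac14(\sqrt a+\sqrt b)^2$ when $\cK$ meets $[a,1-b]^n$, and it equals $1/2$ for down-closed sets and matroids (Theorems~\ref{thm:quad} and~\ref{thm:np}). The formula gives $\frac14(1-m)$ for $(a,b)=(0,1-m)$, and $1/2$ for sets that contain the center of the cube.

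\paragraph{Limitations.}
Our advantage over $1/2$ is tiny: the proof gives about $10^{-31}$ for DPPs. The result shows that the barrier can be crossed, but it is not a practical improvement. It is also an offline result, and it does not narrow the remaining gap for black-box objectives over down-closed sets.

\subsection{Related work}

\paragraph{Black-box objectives.}
D\"urr et al.~\cite{Durr} introduced the parameter $m$. For down-closed sets, the best published ratio is $2\sqrt3-3\approx0.4641$, due to Aggarwal and Du~\cite{AD}. The best oracle bounds are $8/17$, due to Feldman and Kuhnle~\cite{FK}, and about $0.4704$, due to Aggarwal and Lu~\cite{AL}.

\paragraph{Explicit objectives.}
Semidefinite programming beats $1/2$ for cuts in graphs and digraphs~\cite{GW}. For sums of submodular terms of bounded arity, Austrin~\cite{Aus} proved Unique Games hardness of $0.695$. For log-determinant maximization, Gillenwater, Kulesza and Taskar~\cite{GKT} obtained $1/4$, double greedy gives $1/2$, and Ohsaka~\cite{Ohs} proved that beating $4/5$ is NP-hard. Feige and Vondr\'ak~\cite{FV} gave an earlier example of crossing a value oracle barrier by a small constant, for submodular welfare with demand queries.

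\paragraph{Borrowed techniques.}
The speed rule in our first algorithm is that of Buchbinder et al.~\cite{BFNS}, and moving all coordinates at once follows Chen, Feldman and Karbasi~\cite{CFK}. What we add is the clipping and the analysis of near-tight runs. Rounding a semidefinite program with a small amplitude is in the spirit of Charikar and Wirth~\cite{CW}.

Section~\ref{sec:quad} uses the classical linear relaxation of directed cuts~\cite{Tre,AHS}; see also Du~\cite{Du26} on concave relaxations of DR-submodular polynomials. We do not claim the down-closed algorithm of that section as new.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:cube} proves the stability theorem and the main algorithmic result. Section~\ref{sec:quad} gives the algorithms for quadratic objectives over convex sets, and Section~\ref{sec:hard} proves the lower bounds. Section~\ref{sec:apps} bounds $\Lambda$ for the objectives mentioned above.

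\section{Preliminaries}\label{sec:prelim}

Inequalities between vectors are coordinate-wise, and $\one$ is the all-ones vector. A continuously differentiable function $F\colon[0,1]^n\to\mathbb R$ is \emph{DR-submodular} if $x\le y$ implies $\nabla F(x)\ge\nabla F(y)$. Such a function is concave along every non-negative direction, and all entries of its Hessian, where it exists, are non-positive.

All objectives are non-negative on the cube. We write $\OPT$ for the maximum of $F$ over the cube, and $o$ for a maximizer. The algorithms of Section~\ref{sec:cube} may evaluate $F$, its gradient and its Hessian. We count each such access and each arithmetic operation as one step.

\begin{definition}\label{def:regular}
For $\Lambda\ge1$, the function $F$ is \emph{$\Lambda$-regular} if it is three times continuously differentiable on $[\frac1{16},\frac{15}{16}]^n$, and for every $y$ in this set and every $d$ with $\|d\|_\infty\le1$,
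\[
\left|\frac{\mathrm d^j}{\mathrm dt^j}F(y+td)\Big|_{t=0}\right|\le\Lambda\cdot\OPT\qquad\text{for }j=2,3 .
\]
\end{definition}

Taking $d=\one$ shows that the Hessian $H$ of a $\Lambda$-regular DR-submodular function at such a point obeys $\sum_{i,j}|H_{ij}|\le\Lambda\cdot\OPT$. The next lemma lets us stay away from the corners of the cube.

\begin{lemma}\label{lem:interior}
Let $F$ be non-negative and DR-submodular, and let $\eps\in(0,1/2)$. Then
\[
F(\eps\one+(1-2\eps)o)\ge(1-2\eps)\OPT
\quad\text{and}\quad
\ip{\one}{\nabla F(\eps\one)-\nabla F((1-\eps)\one)}\le2\,\OPT/\eps .
\]
\end{lemma}
\begin{proof}
Let $x=\frac{1-2\eps}{1-\eps}o$. Concavity on the segment from $0$ to $o$ gives $F(x)\ge\frac{1-2\eps}{1-\eps}\OPT$. Concavity on the segment from $x$ to $\one$ gives $F(x+\eps(\one-x))\ge(1-\eps)F(x)$. Together these prove the first inequality.

The function $t\mapsto F(t\one)$ is concave and takes values in $[0,\OPT]$. Hence its derivative is at most $\OPT/\eps$ at $\eps$, and at least $-\OPT/\eps$ at $1-\eps$. This proves the second inequality.
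\end{proof}

\section{Maximization over the Cube}\label{sec:cube}

Our main result is the following theorem.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\Lambda$ and a non-negative $\Lambda$-regular DR-submodular function $F$, runs in time polynomial in $n$ and $\Lambda$ and outputs $x\in[0,1]^n$ with
\[
\E[F(x)]\ge\left(\frac12+\frac{10^{-10}}{\Lambda^5}\right)\OPT .
\]
\end{theorem}

The algorithm runs a double greedy procedure and then takes one local step. We analyze these two stages in turn. Throughout the proofs we scale $F$ so that $\OPT=1$, since the case $\OPT=0$ is trivial.

\subsection{Stability of double greedy}

For real numbers $\alpha,\beta$ with $\alpha+\beta>0$, let $h(\alpha,\beta)$ be the point of $[\frac18,\frac78]$ closest to $\alpha/(\alpha+\beta)$. For $\alpha+\beta=0$, let $h(\alpha,\beta)=\frac12+\frac38\sign(\alpha)$. Algorithm~\ref{alg:dg} shrinks a box at the speeds given by this rule.

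\begin{algorithm}[ht]
\DontPrintSemicolon
Let $T\leftarrow\lceil\eps^{-2}\rceil$, $\Delta\leftarrow(1-2\eps)/T$, $x^-\leftarrow\eps\one$ and $x^+\leftarrow(1-\eps)\one$.\;
\For{$t=1$ \KwTo $T$}{
Let $h_i\leftarrow h\big(\partial_iF(x^-),-\partial_iF(x^+)\big)$ for every $i\in[n]$.\;
Let $x^-\leftarrow x^-+\Delta h$ and $x^+\leftarrow x^+-\Delta(\one-h)$.\;
}
\Return $y=x^-=x^+$.\;
\caption{\texttt{Clipped Double Greedy}$(\eps)$\label{alg:dg}}
\end{algorithm}

The rule is always applicable because $x^-\le x^+$ and $F$ is DR-submodular. The clipping guarantees that $y\in[\frac18,\frac78]^n$.

\begin{theorem}[Stability]\label{thm:stability}
Let $F$ be any non-negative DR-submodular function, let $\eps\in(0,1/2)$, and let $y$ be the output of Algorithm~\ref{alg:dg}. Then $F(y)\ge(\frac12-\frac32\eps)\OPT$.

Moreover, suppose that $F(y)\le(\frac12+\eta)\OPT$ for some $\eta\ge0$, and let $\theta=2\eta+3\eps$. Then for every $\kappa\in(0,1-2\eps]$ there is $z\in[0,1]^n$ with $\|z-y\|_\infty\le\kappa$ and
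\[
F(z)\ge F(y)+\left(\frac{\kappa^2}2-7\sqrt\theta\right)\OPT .
\]
\end{theorem}

We begin with a scalar inequality. It says that the usual analysis of double greedy has slack unless the two marginal values of a coordinate are balanced.

\begin{lemma}\label{lem:scalar}
Let $s=\alpha+\beta\ge0$, $\delta=\alpha-\beta$ and $h=h(\alpha,\beta)$. Define
\[
\gamma=\tfrac12\big(h\alpha+(1-h)\beta\big),\qquad\sigma=\gamma-\max\{(1-h)\alpha,\;h\beta\}.
\]
Then $s/4\le\gamma\le(s+|\delta|)/4$ and $\sigma\ge0$. Furthermore, $|\delta|\le\tau s+8\sigma/\tau$ for every $\tau\in(0,1]$.
\end{lemma}
\begin{proof}
Let $c=h-\frac12$. Then $|c|\le\frac38$ and $c\delta\ge0$. Expanding the definitions gives
\[
\gamma=\frac s4+\frac{c\delta}2,\qquad
\sigma=c\delta-\left|\frac\delta4-\frac{cs}2\right| .
\]
The bounds on $\gamma$ follow.

If $|\delta|<3s/4$, then $c=\delta/(2s)$ and $\sigma=\delta^2/(2s)$. In this case $|\delta|\le\tau s+\delta^2/(4\tau s)=\tau s+\sigma/(2\tau)$. Otherwise $c=\frac38\sign(\delta)$ and $\sigma=|\delta|/8+3s/16$, so $|\delta|\le8\sigma$.
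\end{proof}

We now parametrize the run by the width of the box. Let $w=1-2\eps$. Interpolating linearly between iterations gives nested boxes $[x^-(r),x^+(r)]$ with $x^+(r)=x^-(r)+r\one$, for $r\in[0,w]$. The box at $r=w$ is the initial one, and the box at $r=0$ is $\{y\}$. Let
\[
z(r)=x^-(r)+r\cdot o
\]
be the copy of the optimum scaled into the box of width $r$. We track two quantities:
\[
g(r)=F(z(r))-F(y),\qquad
p(r)=F(y)-\tfrac12\big[F(x^-(r))+F(x^+(r))\big].
\]
Both vanish at $r=0$. By Lemma~\ref{lem:interior} and non-negativity,
\begin{equation}\label{eq:ends}
g(w)\ge w-F(y),\qquad p(w)\le F(y).
\end{equation}

For a width $r$ that falls inside an iteration, let $h$ be the speed vector of that iteration. Let $A=\nabla F(x^-)$ and $B=-\nabla F(x^+)$ be evaluated at the start of that iteration, and let $Z=\nabla F(z(r))$. We suppress the dependence of these vectors on $r$. Since $z(r)$ lies in the box from the start of the iteration, $-B\le Z\le A$. Define
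\[
S=\|A+B\|_1,\qquad D=\|A-B\|_1,\qquad
W=\ip{o}{A-Z}+\ip{\one-o}{B+Z}\ge0,
\]
and
\[
q=\tfrac12\big[\ip hA+\ip{\one-h}B\big].
\]
Summing Lemma~\ref{lem:scalar} over the coordinates gives
\begin{equation}\label{eq:q}
S/4\le q\le(S+D)/4 .
\end{equation}
Let $\sigma\ge0$ be the sum over the coordinates of the slacks in that lemma. All integrals below are over $[0,w]$ unless stated otherwise, and derivatives are taken away from the finitely many iteration boundaries.

\begin{lemma}\label{lem:slack}
We have $p'\le q$ and $\int(q-p')\le\eps$. Furthermore,
\[
q-g'\ge\sigma+W/8\qquad\text{and}\qquad\int(q-g')\le2F(y)-1+3\eps .
\]
\end{lemma}
\begin{proof}
The derivatives of $x^-(r)$ and $x^+(r)$ are $-h$ and $\one-h$. Therefore
\[
p'=\tfrac12\big[\ip h{\nabla F(x^-(r))}+\ip{\one-h}{-\nabla F(x^+(r))}\big].
\]
Both $\nabla F(x^-(r))$ and $-\nabla F(x^+(r))$ are non-decreasing in $r$, so $p'\le q$.

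Let $V(r)=\ip\one{\nabla F(x^-(r))-\nabla F(x^+(r))}$. Within an iteration, $q-p'$ is at most half the difference between the values of $V$ at its two ends. These differences telescope and $V(0)=0$. Hence $\int(q-p')\le\Delta V(w)/2\le\eps$, by Lemma~\ref{lem:interior} and $\Delta\le\eps^2$.

Next, $g'=\ip{o-h}Z$, and $o_i-h_i=o_i(1-h_i)-(1-o_i)h_i$. Thus
\begin{align*}
g'={}&\sum_i\big[o_i(1-h_i)A_i+(1-o_i)h_iB_i\big]\\
&-\sum_i\big[o_i(1-h_i)(A_i-Z_i)+(1-o_i)h_i(B_i+Z_i)\big].
\end{align*}
The first sum is at most $\sum_i\max\{(1-h_i)A_i,h_iB_i\}=q-\sigma$. The second is at least $W/8$, because $h_i\in[\frac18,\frac78]$.

Finally, $\int(q-g')\le p(w)+\eps-g(w)$, and~\eqref{eq:ends} gives the last claim.
\end{proof}

Lemma~\ref{lem:slack} already gives the ratio $1/2$. The next lemma shows that, up to error terms controlled by the slack, $g+p$ shrinks at most quadratically with the width.

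\begin{lemma}\label{lem:ode}
Let $\Phi=g+p$. For every $\kappa\in(0,w]$,
\[
\Phi(\kappa)\ge\frac{\kappa^2}{w^2}\,\Phi(w)-\int(D+W).
\]
\end{lemma}
\begin{proof}
Concavity along the non-negative directions $o$ and $\one-o$ gives
\[
F(z(r))-F(x^-(r))\ge r\ip oZ,\qquad
F(x^+(r))-F(z(r))\le r\ip{\one-o}Z .
\]
Since $\Phi(r)=F(z(r))-\frac12[F(x^-(r))+F(x^+(r))]$, we obtain
\[
\frac{2\Phi(r)}r\ge\ip oZ-\ip{\one-o}Z=\ip oA+\ip{\one-o}B-W\ge\frac{S-D}2-W .
\]
The last step uses $\sum_i\min\{A_i,B_i\}=(S-D)/2$.

On the other hand, Lemma~\ref{lem:slack} and~\eqref{eq:q} give $\Phi'\le2q\le(S+D)/2$. Combining the two bounds yields $\Phi'-2\Phi/r\le D+W$, that is,
\[
\left(\frac{\Phi}{r^2}\right)'\le\frac{D+W}{r^2}.
\]
Integrate over $[\kappa,w]$, bound $1/r^2$ by $1/\kappa^2$, and multiply by $\kappa^2$.
\end{proof}

We can now prove the stability theorem.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
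Since $q-g'\ge0$, Lemma~\ref{lem:slack} gives $F(y)\ge\frac12-\frac32\eps$.

Suppose now that $F(y)\le\frac12+\eta$. We may assume that $\theta<1/100$, as otherwise $z=y$ satisfies the claim. Lemma~\ref{lem:slack} gives $\int(q-g')\le\theta$, and hence $\int\sigma\le\theta$ and $\int W\le8\theta$. By~\eqref{eq:ends}, \eqref{eq:q} and Lemma~\ref{lem:slack},
\[
\int S\le4\int q\le4(F(y)+\eps)\le4 .
\]
Applying Lemma~\ref{lem:scalar} with $\tau=\sqrt\theta$ to every coordinate now shows that
\[
\int D\le\sqrt\theta\int S+\frac8{\sqrt\theta}\int\sigma\le12\sqrt\theta .
\]

We also have $p(w)\ge\int q-\eps\ge g(w)-\eps$. Together with~\eqref{eq:ends}, this gives
\[
\Phi(w)\ge2\left(w-\tfrac12-\eta\right)-\eps=1-5\eps-2\eta\ge1-2\theta>0 .
\]
Lemma~\ref{lem:ode} therefore yields $\Phi(\kappa)\ge\kappa^2-10\theta-12\sqrt\theta$.

Finally, $g(\kappa)=\int_0^\kappa q-\int_0^\kappa(q-g')\ge p(\kappa)-\theta$, and so
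\[
g(\kappa)\ge\frac{\Phi(\kappa)-\theta}2\ge\frac{\kappa^2-11\theta-12\sqrt\theta}2\ge\frac{\kappa^2}2-7\sqrt\theta .
\]
Both $z(\kappa)$ and $y$ lie in a box of width $\kappa$. Hence $z=z(\kappa)$ has the required properties.
\end{proof}

\subsection{The local step}

The point promised by Theorem~\ref{thm:stability} depends on the unknown optimum. Algorithm~\ref{alg:main} looks for a substitute using the gradient and the Hessian at $y$. We write $\ip HX=\sum_{i,j}H_{ij}X_{ij}$ for matrices. All three candidate points lie in $[\frac1{16},\frac{15}{16}]^n$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Let $y$ be the output of Algorithm~\ref{alg:dg} for $\eps=10^{-10}\Lambda^{-5}$, and let $H\leftarrow\nabla^2F(y)$.\;
Let $y^{(1)}\leftarrow y+\lambda_1\sign(\nabla F(y))$, where $\lambda_1=1/(192\Lambda^2)$.\;
Find a feasible $X$ maximizing $\ip HX$ subject to $X\succeq0$ and $X_{ii}\le1$ for all $i$, up to an additive error of $\sum_{i,j}|H_{ij}|/(6\Lambda)$.\;
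Draw a centered Gaussian vector $\zeta$ with covariance $\rho X$, where $\rho=1/(12\Lambda)$.\;
Let $y^{(2)}\leftarrow y+\lambda_2\xi$, where $\xi_i=\sin\zeta_i$ and $\lambda_2=1/(48\Lambda^2)$.\;
\Return the best of $y$, $y^{(1)}$ and $y^{(2)}$.\;
\caption{\texttt{Perturbed Double Greedy}$(\Lambda)$\label{alg:main}}
\end{algorithm}

\begin{lemma}\label{lem:grad}
If $\|\nabla F(y)\|_1\ge1/(192\Lambda)$, then $F(y^{(1)})\ge F(y)+10^{-5}\Lambda^{-3}$.
\end{lemma}
\begin{proof}
The assumption says that $\|\nabla F(y)\|_1\ge\Lambda\lambda_1$. By Taylor's theorem and regularity,
\[
F(y^{(1)})-F(y)\ge\lambda_1\|\nabla F(y)\|_1-\frac{\Lambda\lambda_1^2}2\ge\frac{\Lambda\lambda_1^2}2=\frac1{73728\,\Lambda^3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sdp}
If $d^\top Hd\ge1/2$ for some $d\in[-1,1]^n$, then $\E[F(y^{(2)})]\ge F(y)+10^{-6}\Lambda^{-5}$.
\end{lemma}
\begin{proof}
The matrix $dd^\top$ is feasible for the semidefinite program, and $\sum_{i,j}|H_{ij}|\le\Lambda$. Hence $\ip HX\ge\frac12-\frac16=\frac13$.

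We have $\E[\xi]=0$ by symmetry. The characteristic function of the Gaussian gives
\[
\E[\xi_i\xi_j]=\tfrac12\E\big[\cos(\zeta_i-\zeta_j)-\cos(\zeta_i+\zeta_j)\big]
=e^{-\rho(X_{ii}+X_{jj})/2}\sinh(\rho X_{ij}).
\]
Since $|X_{ij}|\le1$ and $\rho\le1/12$, this differs from $\rho X_{ij}$ by at most $2\rho^2$. Therefore
\[
\E[\xi^\top H\xi]\ge\rho/3-2\rho^2\Lambda=\rho/6 .
\]
Using $\|\xi\|_\infty\le1$, Taylor's theorem and regularity now give
\[
\E[F(y^{(2)})]-F(y)\ge\frac{\lambda_2^2\rho}{12}-\frac{\Lambda\lambda_2^3}6=\frac{\lambda_2^2}{288\Lambda}=\frac1{663552\,\Lambda^5}.\qedhere
\]
\end{proof}

It remains to show that one of these two lemmata applies whenever $y$ is not good enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=10^{-10}\Lambda^{-5}$. If $F(y)\ge\frac12+\eps$, we are done.

Otherwise, apply Theorem~\ref{thm:stability} with $\eta=\eps$ and $\kappa=1/(16\Lambda)$. Here $\theta=5\eps$, and so $7\sqrt\theta\le\kappa^2/8$. We obtain $d\in[-1,1]^n$ with $F(y+\kappa d)-F(y)\ge3\kappa^2/8$.

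The segment from $y$ to $y+\kappa d$ lies in $[\frac1{16},\frac{15}{16}]^n$. The error of the second order Taylor expansion along it is thus at most $\Lambda\kappa^3/6=\kappa^2/96$. It follows that
\[
\kappa\|\nabla F(y)\|_1+\frac{\kappa^2}2\,d^\top Hd\ge\frac{\kappa^2}3 .
\]
Hence either $\|\nabla F(y)\|_1\ge\kappa/12=1/(192\Lambda)$, or $d^\top Hd\ge1/2$. By Lemmata~\ref{lem:grad} and~\ref{lem:sdp}, the expected value of the output is at least
\[
F(y)+10^{-6}\Lambda^{-5}\ge\tfrac12-\tfrac32\eps+10^{-6}\Lambda^{-5}\ge\tfrac12+\eps .
\]

The algorithm performs $O(\Lambda^{10})$ iterations and solves one semidefinite program to inverse polynomial accuracy. It therefore runs in polynomial time.
\end{proof}

\section{Quadratic Objectives over Convex Sets}\label{sec:quad}

In this section $F$ is a polynomial of degree at most two, given by its coefficients, and $\cK\subseteq[0,1]^n$ is a solvable polytope. Ratios are measured against $\max_{x\in\cK}F(x)$.

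\begin{theorem}\label{thm:quad}
Let $F$ be a non-negative DR-submodular quadratic function.
\begin{enumerate}
\item If $\cK$ contains a point of $[a,1-b]^n$, where $a,b\ge0$, then one can obtain $\frac14(\sqrt a+\sqrt b)^2$-approximation in polynomial time.
\item If $\cK$ is down-closed, then one can obtain $1/2$-approximation in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
We first write $F$ in the form
\begin{equation}\label{eq:dicut}
F(x)=c+\sum_i\alpha_ix_i+\sum_i\beta_i(1-x_i)+\sum_{i,j}w_{ij}\,x_i(1-x_j)
\end{equation}
with non-negative coefficients, where $i=j$ is allowed.

The terms with $i=j$ absorb the squares in $F$, whose coefficients are non-positive, and these terms vanish on $\{0,1\}^n$. What remains is a multilinear quadratic submodular function that is non-negative on $\{0,1\}^n$. Such a function is a constant plus the cut function of an $s$--$t$ network. Passing to the residual network of a maximum flow makes the constant equal to the minimum of the function, and hence non-negative (see, e.g.,~\cite{BH}). This gives~\eqref{eq:dicut}.

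Replace each product $x_i(1-x_j)$ in~\eqref{eq:dicut} by $v_{ij}=\min\{x_i,1-x_j\}$. The result is a concave, piecewise linear upper bound on $F$. Let $x$ maximize it over $\cK$. It suffices to find $y\in\cK$ at which every term of~\eqref{eq:dicut} recovers the claimed fraction of its relaxed value at $x$.

For the first part, find $u\in\cK\cap[a,1-b]^n$ by linear programming, and let $y=(x+u)/2$. Then
\[
y_i(1-y_j)\ge\tfrac14(v_{ij}+a)(v_{ij}+b)\ge\tfrac14(\sqrt a+\sqrt b)^2\,v_{ij}.
\]
The other terms keep at least half of their value. This is enough, because $a+b\le1$ implies $\frac14(\sqrt a+\sqrt b)^2\le\frac12$.

For the second part, let $y_i=\min\{x_i,1/2\}$. If $v_{ij}\le1/2$, then $y_i\ge v_{ij}$ and $1-y_j\ge1/2$. Otherwise $y_i=1/2$ and $1-y_j\ge v_{ij}$. In both cases $y_i(1-y_j)\ge v_{ij}/2$, and the other terms again keep at least half of their value.
\end{proof}

\section{Inapproximability}\label{sec:hard}

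We first show that both parts of Theorem~\ref{thm:quad} are optimal. Quadratic functions are $O(1)$-regular (Lemma~\ref{lem:poly}), so this also shows that regularity does not help to beat these ratios under convex constraints.

\begin{theorem}\label{thm:np}
Fix $\eps>0$ and rational $a,b\ge0$ with $a+b\le1$. For non-negative multilinear quadratic DR-submodular objectives, each of the following is NP-hard to obtain.
\begin{enumerate}
\item A $(\frac14(\sqrt a+\sqrt b)^2+\eps)$-approximation over a polytope $\cK$ that contains a point of $[a,1-b]^n$ and is given by a polynomial-size extended formulation. For $a=0$ and $b=1-m>0$, this holds even when $\min_{x\in\cK}\|x\|_\infty=m$ exactly.
\item A $(1/2+\eps)$-approximation over the polytope of a partition matroid.
\end{enumerate}
\end{theorem}

We reduce from Label Cover. An instance is a bipartite graph with sides $U$ and $U'$, together with a map $\pi_e\colon[R]\to[R]$ for every edge $e=(u,u')$. A labeling $\ell$ of the vertices satisfies $e$ if $\pi_e(\ell(u))=\ell(u')$. For every $\delta>0$ there is a constant $R$ for which it is NP-hard to distinguish instances in which all edges can be satisfied from instances in which no labeling satisfies more than a $\delta$ fraction of them~\cite{ALMSS,Raz}.

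In both reductions $v\in(0,1)$ is a rational constant, and $e=(u,u')$ is a uniformly random edge. The vector $\omega\in\{0,1\}^R$ has independent coordinates, each equal to $1$ with probability $v$.

\begin{proof}[Proof of Part 1]
Choose $v$ so that both $v$ and $ab/v$ are at most $\sqrt{ab}+\eps/2$, and let $\delta=\eps/4$. There is one variable for every pair of a vertex and a string in $\{0,1\}^R$. The objective is
\[
F(x)=\E_{e,\omega}\big[x_{u,\,\omega\circ\pi_e}\,(1-x_{u',\omega})\big],
\qquad\text{where }(\omega\circ\pi_e)_j=\omega_{\pi_e(j)} .
\]
It is non-negative, multilinear, quadratic and DR-submodular.

A point belongs to $\cK$ if there are $\mu\in[0,1]$, and a distribution $P_u$ or $P_{u'}$ on $[R]$ for every vertex, such that for every string $\omega$,
\[
x_{u,\omega}=(1-\mu)a+\mu\sum_jP_u(j)\,\omega_j,\qquad
1-x_{u',\omega}=(1-\mu)b+\mu\sum_jP_{u'}(j)\,\omega_j .
\]
Using $\mu$ and the products $\mu P_u(j)$ and $\mu P_{u'}(j)$ as auxiliary variables gives a polynomial-size extended formulation. The point with $\mu=0$ lies in $[a,1-b]^n$.

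The covariance of $\omega_j$ and $\omega_{j'}$ is $v(1-v)$ if $j=j'$, and zero otherwise. Hence, on $\cK$,
\[
F(x)=\big((1-\mu)a+\mu v\big)\big((1-\mu)b+\mu v\big)+\mu^2v(1-v)\,\E_e\Big[\sum_jP_u(j)P_{u'}(\pi_e(j))\Big].
\]
The last expectation is the expected fraction of edges satisfied by labels drawn independently from the distributions $P$.

If all edges can be satisfied, then $\mu=1$ and point masses give $F(x)=v$. If no labeling satisfies more than a $\delta$ fraction, then every $x\in\cK$ obeys
\begin{align*}
\frac{F(x)}v&\le(1-\mu)^2\,\frac{ab}v+\mu(1-\mu)(a+b)+\mu^2v+\delta\\
&\le\sqrt{ab}+\mu(1-\mu)(\sqrt a-\sqrt b)^2+\frac{3\eps}4
\le\frac{(\sqrt a+\sqrt b)^2}4+\frac{3\eps}4 .
\end{align*}
This is the required gap.

Finally, let $a=0$ and $b=1-m>0$, and choose $v\le b$. Every $x\in\cK$ has $\E_\omega[x_{u',\omega}]=1-(1-\mu)b-\mu v\ge m$, and so $\|x\|_\infty\ge m$. The point with $\mu=0$ has norm exactly $m$.
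\end{proof}

\begin{proof}[Proof of Part 2]
Let $v$ be small and $\delta=v^4$. For $u\in U$ there are variables $x_{u,j}$ for $j\in[R]$, subject to $\sum_jx_{u,j}\le1$. For $u'\in U'$ there are otherwise unconstrained variables $x_{u',\omega}\in[0,1]$ for $\omega\in\{0,1\}^R$. This is the polytope of a partition matroid. The objective is
\[
F(x)=\E_{e,\omega}\Big[x_{u',\omega}+\frac1v\sum_jx_{u,j}\,\omega_{\pi_e(j)}\,(1-x_{u',\omega})\Big].
\]
If $\ell$ satisfies all edges, then setting $x_{u,\ell(u)}=1$ and $x_{u',\omega}=1-\omega_{\ell(u')}$ gives the value $2-v$.

Suppose instead that no labeling satisfies more than a $\delta$ fraction of the edges, and let $x$ be feasible. Define
\[
c_{u'}(j)=\frac1v\,\E_\omega\big[(\omega_j-v)(1-x_{u',\omega})\big]\le1 .
\]
Since $\sum_jx_{u,j}\le1$,
\[
F(x)\le1+\E_e\Big[\sum_jx_{u,j}\,c_{u'}(\pi_e(j))\Big].
\]
The functions $(\omega_j-v)/\sqrt{v(1-v)}$ are orthonormal, so Bessel's inequality gives $\sum_jc_{u'}(j)^2\le1/v$. Therefore the list $\mathcal L_{u'}=\{j:c_{u'}(j)>v\}$ has at most $v^{-3}$ elements.

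Give $u$ the label $j$ with probability at least $x_{u,j}$, and give $u'$ a uniformly random label from its list (or any label if the list is empty). This labeling satisfies at most a $\delta$ fraction of the edges, and hence
\[
\E_e\Big[\sum_{j:\,\pi_e(j)\in\mathcal L_{u'}}x_{u,j}\Big]\le\delta v^{-3}=v .
\]
Labels outside the lists contribute at most $v$, so $F(x)\le1+2v$. The ratio $(1+2v)/(2-v)$ tends to $1/2$ as $v\to0$.
\end{proof}

We next show that the advantage in Theorem~\ref{thm:main} must decay polynomially in $\Lambda$. The instance is a smoothed version of the one in~\cite{FMV}.

\begin{theorem}\label{thm:oracle}
There is an absolute constant $C$ such that, for every $\Lambda\ge1$, no algorithm making $2^{o(n)}$ accesses to the objective obtains $(1/2+C/\Lambda)$-approximation over the cube for all non-negative $\Lambda$-regular DR-submodular functions.
\end{theorem}
\begin{proof}
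Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $\delta\le1/10$, define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(t)=\chi(|t|/\delta)$.

Let $n$ be even, and let $O$ be a uniformly random set of $n/2$ coordinates. Let $s$ and $t$ be the averages of $x$ on $O$ and on its complement, and set
\[
F(x)=\tfrac12(s+t)(2-s-t)+\psi(s-t).
\]
This function is non-negative. Its second partial derivatives are positive multiples of $-1\pm\psi''\le0$, so it is DR-submodular. At the indicator vector of $O$ its value is at least $\frac12+\frac12(1-2\delta)^2\ge1-2\delta$. It is $O(1/\delta)$-regular, so for large $\Lambda$ we may take $\delta=\Theta(1/\Lambda)$. For bounded $\Lambda$ the claim is vacuous once $C$ is large.

For a fixed $x$, Hoeffding's inequality for sampling without replacement gives $|s-t|<\delta$ with probability at least $1-2e^{-\delta^2n/4}$. In that event $F$ agrees near $x$ with its first term, which does not depend on $O$ and is at most $1/2$.

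Fix the random choices of the algorithm, and run it on the first term alone. By a union bound over its accesses and its output, with probability $1-o(1)$ it behaves identically on $F$ and obtains a value of at most $1/2$. Since $F\le1$, its ratio is at most $\frac1{2(1-2\delta)}+o(1)=\frac12+O(1/\Lambda)$.
\end{proof}

\section{Applications}\label{sec:apps}

We now verify regularity for three families of objectives.

\begin{corollary}\label{cor:apps}
There is an absolute constant $c>0$ for which the following can be obtained in randomized polynomial time.
\begin{enumerate}
\item A $(1/2+c)$-approximation for $\max_S\log\det L_S$, where $L$ is a symmetric matrix all of whose principal minors are at least $1$.
\item A $(1/2+c)$-approximation for maximizing a non-negative set function that is the sum of an affine function and an explicit non-negative combination of coverage terms and directed hyperedge cuts of any size.
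\item A $(1/2+1/\mathrm{poly}(k))$-approximation for maximizing an explicit non-negative DR-submodular polynomial of degree $k$ over the cube. In particular, this applies to a non-negative submodular set function given as a sum of terms of arity $k$, each specified by its table of values.
\end{enumerate}
\end{corollary}

The condition on $L$ says exactly that the objective is non-negative, which is the usual assumption for this problem.

In each case we apply Theorem~\ref{thm:main} to a continuous objective. For set functions, we use an extension that is monotone in each coordinate when the other coordinates are fixed. Moving the coordinates one at a time to the better endpoint then yields a set without any loss. It remains to bound $\Lambda$.

\subsection{Determinantal point processes}

The softmax extension~\cite{GKT} of $S\mapsto\log\det L_S$ is
\[
F(x)=\log\det\big(I+\diag(x)(L-I)\big)=\log\sum_{S}\det L_S\prod_{i\in S}x_i\prod_{i\notin S}(1-x_i).
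\]
The second expression shows that $F$ is non-negative on the cube and is monotone in each coordinate separately.

\begin{lemma}
The softmax extension is DR-submodular and $2^{14}$-regular.
\end{lemma}
\begin{proof}
Fix $y$ in the cube, and let $M=(L-I)\big(I+\diag(y)(L-I)\big)^{-1}$. This matrix is symmetric. For a direction $d$, write $N=\diag(d)M$. Then
\[
F(y+td)=F(y)+\log\det(I+tN).
\]
The second and third derivatives at $t=0$ are $-\tr(N^2)=-\sum_{i,j}d_id_jM_{ij}^2$ and $2\tr(N^3)$. The first of these formulas shows that $F$ is DR-submodular.

Now let $y\in[\frac1{16},\frac{15}{16}]^n$. For $|t|\le1/16$ the point $y+t\one$ lies in the cube, so $\det(I+tM)>0$. Hence the operator norm of $M$ is less than $16$. Moreover,
\[
-2\,\OPT\le F(y+\tfrac1{16}\one)+F(y-\tfrac1{16}\one)-2F(y)=\log\det\left(I-\frac{M^2}{256}\right)\le-\frac{\|M\|_F^2}{256}.
\]
Thus $\|M\|_F^2\le512\,\OPT$. For $\|d\|_\infty\le1$ we conclude that
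\[
|\tr(N^2)|\le512\,\OPT,\qquad|2\tr(N^3)|\le2\|N\|\,\|N\|_F^2\le2^{14}\,\OPT.\qedhere
\]
\end{proof}

\subsection{Coverage, facility location and hypergraph cuts}

A \emph{coverage term} is the indicator of the event $S\cap P\ne\varnothing$. A \emph{directed hyperedge cut} is the indicator of the event that $S\cap P\neq\varnothing$ and $Q\not\subseteq S$. Both are submodular.

Taking $P=Q$ gives undirected hyperedge cuts. A facility location term $\max_{j\in S}M_{ij}$ with $M\ge0$ is a non-negative combination of at most $n$ coverage terms. The family therefore includes the location summarization objective of~\cite{MF} whenever that objective is non-negative.

\begin{lemma}
Let $f$ be a non-negative function as in Part 2 of Corollary~\ref{cor:apps}. Its multilinear extension $F$ is $O(1)$-regular.
\end{lemma}
\begin{proof}
Move all affine terms into the affine part, and let $w_e\ge0$ be the weights of the remaining terms. Consider the linear functional
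\[
G\mapsto G(\tfrac12\one)-\tfrac12\big(G(0)+G(\one)\big).
\]
It vanishes on affine functions, and its value on $F$ is at most $\OPT$.

On a remaining coverage term we have $|P|\ge2$, and the functional equals $\frac12-2^{-|P|}\ge\frac14$. A remaining hyperedge cut vanishes at $0$ and at $\one$. It has distinct elements $i\in P$ and $j\in Q$, so its value at $\frac12\one$ is at least $\frac14$. Hence $\sum_ew_e\le4\,\OPT$.

By inclusion and exclusion, the extension of each term is a constant plus a signed sum of at most three products of factors of the form $x_i$ or $1-x_i$. On $[\frac1{16},\frac{15}{16}]^n$, the $j$-th derivative of a product of $k$ such factors, in a direction of $\ell_\infty$-norm at most one, has absolute value at most $k^j(15/16)^{k-j}$. For $j\le3$ this is bounded by an absolute constant.
\end{proof}

\subsection{Polynomials and constraint satisfaction}

\begin{lemma}\label{lem:poly}
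A polynomial of degree $k\ge1$ that is non-negative on the cube is $O(k^6)$-regular.
\end{lemma}
\begin{proof}
For $y$ and $d$ as in Definition~\ref{def:regular}, the polynomial $t\mapsto F(y+td/16)$ has degree at most $k$ and is bounded by $\OPT$ on $[-1,1]$. Markov's inequality states that $\|P'\|_\infty\le k^2\|P\|_\infty$ on $[-1,1]$ for every polynomial $P$ of degree at most $k$. Applying it two and three times proves the lemma.
\end{proof}

The multilinear extension of a sum of terms of arity $k$ has degree at most $k$. This completes the proof of Corollary~\ref{cor:apps}.

\section{Conclusion}

The two classical barriers for non-monotone DR-submodular maximization behave differently on explicit objectives. Over general convex sets, $\frac14(1-m)$ remains optimal for quadratic functions unless $\mathrm P=\mathrm{NP}$. Over the cube, $1/2$ can be beaten for every regular objective, including log-determinants, coverage minus costs and hypergraph cuts.

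Three questions remain open. The first is to obtain an advantage of practical size, for example for log-determinants, where the threshold lies between $1/2+c$ and $4/5$. The second is whether sums of submodular terms admit an advantage that does not depend on their arity. The third is whether $1/2$ can also be beaten online.

\end{document}
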